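\documentclass[12pt]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Dol}{Dol}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\coker}{coker}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbf{A}^1}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bR}{\boldsymbol{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\dt}{\partial_t}
\newcommand{\bb}{{\scriptscriptstyle\bullet}}

\newtheorem{theo}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}

\begin{document}

\title{A degree count for the twisted de~Rham complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
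We give a short proof of Sabbah's theorem that, for a projective function
$f$ and a mixed Hodge module $(M,F)$, the differentials $\nabla-df\wedge$
on $M$ and $\gr^F\nabla-df\wedge$ on $\gr^FM$ give hypercohomology spaces
of equal dimension. After direct image to the affine line, the two
dimensions are the codimensions of two subspaces with the same Hilbert
function. The argument needs no Fourier transform, vanishing cycles, index
theorem or analytic comparison.
\end{abstract}
\maketitle

\section*{Introduction}

\subsection{}
On a smooth complex projective variety, replacing the differential of the
de~Rham complex by zero does not change the dimension of the
hypercohomology. M.~Saito \cite{Saito90} proved the corresponding statement
for a mixed Hodge module, whose de~Rham complex is to be compared with the
graded complex of the Hodge filtration. This note is about the extension
of these results in which both differentials are twisted by a function.

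\subsection{}\label{notation}
Let $X$ be a smooth quasi-projective variety over $\CC$, with its Zariski
topology, and let $f:X\to\Aff$ be a projective morphism. To a left
$\cD_X$-module $M$ with a good filtration $F$ we attach the complexes
\begin{align*}
\DR_f(M)&=(\Omega_X^\bb\otimes_{\cO_X}M,\ \nabla-df\wedge),\\
\Dol_f(M)&=(\Omega_X^\bb\otimes_{\cO_X}\gr^FM,\ \gr^F\nabla-df\wedge).
\end{align*}
The $\ell$-forms are placed in degree $\ell$, and $\gr^F\nabla$ is the
$\cO_X$-linear map induced by $\nabla$ from $\Omega_X^\ell\otimes\gr^F_pM$
to $\Omega_X^{\ell+1}\otimes\gr^F_{p+1}M$.

\begin{theo}[{Sabbah \cite[th.~1]{Sabbah99}}]\label{global}
If $(M,F)$ underlies an algebraic mixed Hodge module on $X$, then for
every $i\in\ZZ$
\[
\dim\bH^i(X,\DR_f(M))=\dim\bH^i(X,\Dol_f(M))<\infty.
\]
\end{theo}

\subsection{}
The case $M=\cO_X$ is the theorem of Barannikov and Kontsevich. More
generally, $M=\cO_X(*D)$ gives the following (see \S\ref{log}).

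\begin{cor}
Let $D\subset X$ be a normal crossing divisor, possibly empty. In each
degree, $(\Omega_X^\bb(\log D),d-df\wedge)$ and
$(\Omega_X^\bb(\log D),df\wedge)$ have hypercohomology of the same finite
dimension.
\end{cor}

\subsection{}
Theorem~\ref{global} has a local companion. Let $f$ be a holomorphic
function on a complex manifold $\cX$, let $\DR$ be the unshifted analytic
de~Rham functor, and let $\psi_f$ and $\phi_f$ be the unshifted functors of
nearby and vanishing cycles \cite{Deligne73}. As usual, mixed Hodge
modules are understood to be graded-polarizable.

\begin{theo}[{Sabbah \cite[th.~2]{Sabbah99}}]\label{local}
Let $(\cM,F)$ underlie a mixed Hodge module on $\cX$, and suppose that
$f|_{\supp\cM}$ is projective near $f^{-1}(0)$. Then for every $i\in\ZZ$
\[
\dim\bH^{i-1}(f^{-1}(0),\phi_f\DR(\cM))
=\dim\bH^i(f^{-1}(0),\Dol_f(\cM)).
\]
\end{theo}

\subsection{}\label{earlier}
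There are two proofs of theorem~\ref{global} in \cite{Sabbah99}. Both
start from the strictness and the regularity of the direct image of
$(M,F)$ by $f$. The first goes through the filtered Fourier transform and
the Brieskorn lattice. The second, due to the referee of that paper and
given in its appendix, is the simplest earlier proof that we know in this
generality. It has three steps.
\begin{enumerate}
\item[(i)] The left-hand side is written as a sum of dimensions of spaces
of vanishing cycles. This formula is obtained in \cite[\S1.1]{Sabbah99} by
Fourier transform.
\item[(ii)] Each summand is evaluated by theorem~\ref{local}, which is
deduced from Kashiwara's index theorem and the acyclicity of
$\gr^F_p\DR(\cM)$ for large $p$.
\item[(iii)] The cohomology of $\Dol_f(M)$ is shown to be supported on
finitely many fibres, so that GAGA leads back to the algebraic complex.
\end{enumerate}

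For $M=\cO_X$, Ogus and Vologodsky \cite{OV07} gave a proof by nonabelian
Hodge theory in characteristic $p$; see also \cite{ACH17}. Related
degeneration theorems for the irregular Hodge filtration are proved in
\cite{ESY17,SY15}. Mochizuki \cite{Mochizuki25} uses twistor $\cD$-modules
to treat functions with compact critical set on K\"ahler manifolds, and
reviews the history of the question.

\subsection{}
Our proof of theorem~\ref{global} starts from the same two facts, recalled
in \S\ref{direct}, and does without (i), (ii) and (iii). If $N$ is a
cohomology module of the direct image and $p$ is large, the numbers to be
compared turn out to be the codimensions in $F_pN$ of
\[
(\dt-1)F_{p-1}N\qquad\text{and}\qquad F_{p-1}N.
\]
Regularity at infinity says that $\dt$ lowers the degree in $t$, so
$\dt-1$ preserves it. The two subspaces therefore have the same Hilbert
function, and hence the same codimension.

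The reduction to the line is Sabbah's. The use of $\gr^F_pN$ for large $p$
comes from the appendix of \cite{Sabbah99}, and the description of the
twisted complex as the cone of $\dt-1$ goes back at least to Dimca and
Saito \cite{DS93}. The proposition of \S\ref{secglobal} can also be
deduced from the classical index formulas in one variable
\cite[Chap.~IV, V]{Malgrange91}, where truncation by the degree is a
familiar device. What we contribute is the direct comparison of the two
subspaces, which makes it unnecessary to evaluate either side of the
theorem.

The whole proof is in \S\ref{secglobal}. For completeness,
\S\ref{seclocal} proves theorem~\ref{local}, by an argument that stays
close to the referee's, and \S\ref{remarks} recovers the logarithmic case
and the freeness of the Brieskorn lattice.

\section{Proof of theorem \protect\ref{global}}\label{secglobal}

Let $N$ be a module over the Weyl algebra $\CC[t]\langle\dt\rangle$. An
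increasing exhaustive filtration $F$ of $N$ by $\CC[t]$-submodules is
\emph{good} if $F_pN=0$ for $p\ll0$, if $\dt F_pN\subset F_{p+1}N$, and if
$\gr^FN$ is finitely generated over $\CC[t,\tau]$. Here $\tau$ is the
operator of degree one induced by $\dt$. Each $F_pN$ is then finitely
generated over $\CC[t]$.

The degree of a rational function is the degree of its numerator minus
that of its denominator, and $\deg0=-\infty$. The module $N$ is
\emph{regular at infinity} if the $\CC(t)$-vector space
$V=\CC(t)\otimes_{\CC[t]}N$ has a finite basis $e_1,\dots,e_r$ such that
\begin{equation}\label{fuchs}
t\dt e_j=\sum_ka_{jk}e_k,\qquad a_{jk}\in\CC(t),\quad\deg a_{jk}\le0.
\end{equation}
This is the usual condition that there be a lattice at infinity stable
under $t\dt$ (see \cite[\S5.1]{HTT08}). We shall reduce the theorem to the
following statement.

\begin{prop}
Let $N$ be regular at infinity and let $F$ be a good filtration of $N$.
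The maps
\[
\dt-1:N\longrightarrow N,\qquad\tau-1:\gr^FN\longrightarrow\gr^FN
\]
are injective, and their cokernels have the same finite dimension.
\end{prop}

\subsection{The filtered direct image}\label{direct}
Consider on $X$ the filtered complex
\[
K=(\Omega_X^\bb\otimes M[\dt],\ \nabla-\dt\,df\wedge),\qquad
F_pK^\ell=\bigoplus_{k\ge0}\Omega_X^\ell\otimes F_{p+\ell-k}M\,\dt^k,
\]
on which $t$ acts by $t\cdot m\dt^k=fm\dt^k-km\dt^{k-1}$. Its graded
complex is
\[
\gr^FK=(\Omega_X^\bb\otimes(\gr^FM)[\tau],\ \gr^F\nabla-\tau\,df\wedge).
\]
Up to shifts of the degree and of the filtration, $\bR f_*(K,F)$ is the
filtered direct image of $(M,F)$, computed through the graph of $f$. Since
$\Aff$ is affine, the global sections of its cohomology sheaves are the
$\CC[t]\langle\dt\rangle$-modules
\[
N^i=\bH^i(X,K).
\]
When $(M,F)$ underlies an algebraic mixed Hodge module and $f$ is
projective, the following hold for all $i$.
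\begin{enumerate}
\item[(a)] The maps $\bH^i(X,F_pK)\to N^i$ are injective, and their images
$F_pN^i$ form a good filtration. This is part of Saito's direct image
theorem \cite[th.~2.14 and \S4]{Saito90}.
\item[(b)] The module $N^i$ is regular at infinity. Indeed, $M$ is an
algebraic regular holonomic $\cD_X$-module, and direct images preserve
this property \cite[th.~6.1.5]{HTT08}.
\end{enumerate}
We use nothing else about $(M,F)$.

\subsection{Reduction to the proposition}\label{reduction}
Evaluation at $\dt=1$ and at $\tau=1$ gives exact sequences of complexes
\begin{gather}
0\longrightarrow K\xrightarrow{\ \dt-1\ }K\longrightarrow\DR_f(M)
\longrightarrow0,\label{seqDR}\\
0\longrightarrow\gr^FK\xrightarrow{\ \tau-1\ }\gr^FK\longrightarrow
\Dol_f(M)\longrightarrow0.\label{seqDol}
\end{gather}
By (a), the long exact sequence of $F_{p-1}K\subset F_pK$ gives
$\bH^i(X,\gr^F_pK)=\gr^F_pN^i$, compatibly with $\tau$. Cohomology on the
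noetherian space $X$ commutes with direct sums, so
$\bH^i(X,\gr^FK)=\gr^FN^i$.

By (a) and (b), the proposition applies to every $N^i$. As $\dt-1$ and
$\tau-1$ are injective, the long exact sequences of \eqref{seqDR} and
\eqref{seqDol} reduce to
\begin{align*}
\bH^i(X,\DR_f(M))&=N^i/(\dt-1)N^i,\\
\bH^i(X,\Dol_f(M))&=\gr^FN^i/(\tau-1)\gr^FN^i,
\end{align*}
and these two spaces have the same finite dimension.\qed

\subsection{Proof of the proposition}\label{count}
\emph{Step 1: the graded module.}
The kernel and cokernel of $\tau$ on $\gr^FN$ are finitely generated
graded modules killed by $\tau$, so they live in finitely many degrees.
We may therefore fix $p$ so large that
$\tau:\gr^F_qN\to\gr^F_{q+1}N$ is bijective for all $q\ge p$, and that
$F_{p-1}N$ spans $V$. Put
\[
A=F_{p-1}N,\qquad B=F_pN.
\]
The $\CC[t]$-module $B/A$ is finitely generated and torsion, so its
dimension $\mu(N)$ over $\CC$ is finite. The map $\tau-1$ is injective, as
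one sees on the lowest homogeneous component of an element. Its cokernel
is the direct limit of the $\gr^F_qN$ under $\tau$, which is $B/A$.

\smallskip
\emph{Step 2: truncation.}
For any $c\in\CC$, the map $\dt-c:N/A\to N/B$ is bijective, because on
graded pieces it induces the bijections
$\tau:\gr^F_qN\to\gr^F_{q+1}N$, $q\ge p$. By the snake lemma,
$\dt-c:N\to N$ and $\dt-c:A\to B$ have the same kernel and cokernel. It
remains to show that $\dt-1$ is injective, and that $A'=(\dt-1)A$ and $A$
have the same codimension in $B$.

\smallskip
\emph{Step 3: the degree count.}
For $n\in N$, write $1\otimes n=\sum g_je_j$ in $V$ and set
$\deg n=\max_j\deg g_j$. The elements of degree $-\infty$ are the torsion
elements. By \eqref{fuchs} and the Leibniz rule we have
$\deg\dt n\le\deg n-1$. Hence
\begin{equation}\label{deg}
\deg(\dt-1)n=\deg n\qquad\text{for all }n\in N.
\end{equation}

If $\dt n=n$, then \eqref{deg} shows that $gn=0$ for some polynomial
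$g\ne0$. It follows that $g'n=\dt(gn)-gn=0$, and by iteration that $n=0$.
Thus $\dt-1$ is injective.

For a subspace $E\subset B$, let $E_{\le k}$ be the space of its elements
of degree at most $k$. Since $B$ is finitely generated over $\CC[t]$, its
torsion is finite-dimensional and the coordinates $g_j$ of its elements
have a common denominator. So $B_{\le k}$ is finite-dimensional. As $B/E$
is the increasing union of the $B_{\le k}/E_{\le k}$, we have
\[
\dim B/E=\lim_{k\to\infty}\bigl(\dim B_{\le k}-\dim E_{\le k}\bigr).
\]
By \eqref{deg} and injectivity, $\dt-1$ maps $A_{\le k}$ bijectively onto
$A'_{\le k}$ for every $k$. Therefore $\dim B/A'=\dim B/A$. This proves
the proposition, and with it theorem~\ref{global}.\qed

\section{Proof of theorem \protect\ref{local}}\label{seclocal}

After shrinking $\cX$ we may assume that $f$ takes values in a disc
$\Delta$ centred at $0$ and that $\supp\cM\to\Delta$ is projective. Define
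$(\cK,F)$ from $(\cM,F)$ as in \S\ref{direct}. By
\cite[th.~2.14]{Saito90}, the $\cD_\Delta$-modules $\cN^i=R^if_*\cK$ are
regular holonomic, and the $R^if_*F_p\cK$ inject into $\cN^i$ and form a
good filtration of it. We now write $N^i=\bH^i(f^{-1}(0),\cK)$ for the
stalk of $\cN^i$ at $0$.

\subsection{The graded complex}
Steps 1 and 2 of \S\ref{count} do not use \eqref{fuchs}, and they remain
valid with $\CC\{t\}$ and its fraction field in place of $\CC[t]$ and
$\CC(t)$. Cohomology on the compact set $f^{-1}(0)\cap\supp\cM$ commutes
with direct sums. So the sequence \eqref{seqDol} gives, as in
\S\ref{reduction},
\begin{equation}\label{locdol}
\dim\bH^i(f^{-1}(0),\Dol_f(\cM))=\mu(N^i).
\end{equation}

\subsection{Vanishing cycles on a disc}
The next lemma is the regular case of the local index theorem of Kashiwara
and Malgrange (see \cite[Chap.~IV]{Malgrange91}). We include the classical
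argument.

\begin{lem}
Let $\cN$ be a regular holonomic $\cD_\Delta$-module with a good
filtration, and let $N$ be its stalk at $0$. The cohomology of
$\phi_t\DR(\cN)$ is concentrated in degree $0$ and has dimension $\mu(N)$.
\end{lem}

\begin{proof}
Let $r$ be the generic rank of $\cN$. Then $\psi_t\DR(\cN)$ is a vector
space of dimension $r$ in degree $0$, and $\phi_t\DR(\cN)$ is the cone of
the natural map to it from the complex $\dt:N\to N$. This map is injective
on $\ker\dt$. Indeed, a horizontal germ $n$ that vanishes off the origin
is torsion, and $t^kn=0$ implies $kt^{k-1}n=0$. So the cone has cohomology
only in degree $0$, of dimension $r+\delta$, where
\[
\delta=\dim\coker\dt-\dim\ker\dt.
\]
By step 2 with $c=0$, we may compute $\delta$ on $\dt:A\to B$.

By regularity, $N[t^{-1}]$ has a $\CC\{t\}$-lattice stable under $t\dt$.
After multiplication by a power of $t$, a basis of this lattice lifts to
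elements $e_1,\dots,e_r$ of $A$. Modulo torsion, $t\dt$ acts on these
elements by a holomorphic matrix $a(t)$. For large $m$, the free module
$L=\bigoplus_j\CC\{t\}\,t^me_j\subset A$ is therefore stable under
$\dt t$, which acts on coordinates as $T+a(t)$, where $T=t\,d/dt+m+1$.

The operator $T$ is bijective on $\CC\{t\}^r$. For the norms
$\|\sum v_kt^k\|_\rho=\sum|v_k|\rho^k$, its inverse has norm at most
$1/(m+1)$, while $a(t)$ is bounded uniformly for small $\rho$. If $m$ is
large, the geometric series inverts $1+T^{-1}a(t)$, and so
$\dt:tL\to L$ is bijective. Passing to the finite-dimensional quotients,
we find
\[
\delta=\dim B/L-\dim A/tL=\mu(N)-r.\qedhere
\]
\end{proof}

\begin{proof}[End of the proof]
Evaluation at $\dt=0$ identifies $\DR(\cM)$ with the cone of $\dt$ on
$\cK$, whence $\bR f_*\DR(\cM)\simeq\DR(\bR f_*\cK)[1]$. Vanishing cycles
commute with proper direct images \cite{Deligne73}, so
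\begin{align*}
\bH^{i-1}(f^{-1}(0),\phi_f\DR(\cM))
&\simeq H^i\bigl(\phi_t\DR(\bR f_*\cK)\bigr)\\
&\simeq H^0\bigl(\phi_t\DR(\cN^i)\bigr).
\end{align*}
The second isomorphism holds because every $\phi_t\DR(\cN^j)$ is
concentrated in degree $0$. The last space has dimension $\mu(N^i)$ by the
lemma, and \eqref{locdol} finishes the proof.
\end{proof}

\section{Some remarks}\label{remarks}

\subsection{The role of the two hypotheses}
For $X$ projective and $f=0$, theorem~\ref{global} is Saito's degeneration
theorem, so any proof of it has to include an input such as (a). But (a)
alone does not imply the equality. Take $X=\Aff$, $f=t$ and
$M=\CC[t]e^{t^2}$, with $F_{-1}M=0$ and $F_0M=M$. Then (a) holds and
$\Dol_f(M)$ is acyclic, whereas $\bH^1(X,\DR_f(M))$ is the cokernel of
$d/dt+2t-1$ on $\CC[t]$ and has dimension one. Here $\dt$ raises the
degree.

\subsection{Logarithmic complexes}\label{log}
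Let $D$ be a normal crossing divisor. The module $M=\cO_X(*D)$ underlies a
mixed Hodge module, with $F_pM=F_p\cD_X\cdot\cO_X(D)$ \cite{Saito90}.
Logarithmic forms lie in
$\Omega_X^\bb\otimes F_0M=\Omega_X^\bb\otimes\gr^F_0M$. They are stable
under $d$, and hence are killed by $\gr^F\nabla$. This gives inclusions
\begin{align*}
(\Omega_X^\bb(\log D),d-df\wedge)&\hookrightarrow\DR_f(M),\\
(\Omega_X^\bb(\log D),-df\wedge)&\hookrightarrow\Dol_f(M).
\end{align*}
Filter the targets by $\Omega_X^\ell\otimes F_{p+\ell}M$ and by
$\Omega_X^\ell\otimes\bigoplus_{j\le p+\ell}\gr^F_jM$ respectively. Since
$df\wedge$ lowers $p$, both inclusions induce on graded pieces the map
\[
\Omega_X^{-p}(\log D)[p]\longrightarrow
(\Omega_X^\bb\otimes\gr^F_{p+\bb}M,\gr^F\nabla).
\]
This map does not involve $f$, and it is a quasi-isomorphism by
\cite[II.3.13]{Deligne70}. The filtrations are exhaustive and bounded
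below, so both inclusions are quasi-isomorphisms. The corollary now
follows from theorem~\ref{global}. In the same way, for $\cM=\cO_\cX(*D)$
one may replace $\Dol_f(\cM)$ by $(\Omega_\cX^\bb(\log D),df\wedge)$ in
theorem~\ref{local}.

\subsection{The Brieskorn lattice}
Write $\cR E=\bigoplus_qF_qE\,\hbar^q$ for the Rees module of a filtered
object $E$. The first proof in \cite{Sabbah99} rests on the fact that
\[
G^i=\bH^i\bigl(X,(\Omega_X^\bb\otimes\cR M,\ \hbar\nabla-df\wedge)\bigr)
\]
is free of finite rank over $\CC[\hbar]$. We did not need this, but it
follows from the same count.

After multiplying $\cR K^\ell$ by $\hbar^\ell$, one sees that the complex
above is the cokernel of $\hbar\dt-1$ on $\cR K$. By (a) we have
$\bH^i(X,\cR K)=\cR N^i$. The operator $\hbar\dt$ is homogeneous of degree
one, so $\hbar\dt-1$ is injective on $\cR K$ and on every $\cR N^i$. With
$N=N^i$, we obtain
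\[
G^i=\cR N/(\hbar\dt-1)\cR N.
\]
The fibre at $\hbar=0$ is $\gr^FN/(\tau-1)\gr^FN$, and the fibre at
$\hbar=c\ne0$ is $N/(c\dt-1)N$. All these fibres have dimension $\mu(N)$,
because \S\ref{count} applies to $\dt-c^{-1}$ as it does to $\dt-1$. It is
thus enough to show that $G^i$ is finitely generated.

Take $p$, $A$ and $B$ as in step 1. In $G^i$ we have
$n\hbar^q=(\dt n)\hbar^{q+1}$ for $n\in F_qN$. Since
$F_{q+1}N=F_qN+\dt F_qN$ for $q\ge p$, the module $G^i$ is generated by
$B\hbar^p$. Choose $k$ with $B=A+B_{\le k}$. An element $b\in B$ of degree
greater than $k$ can be written $b=a+b_0$ with $a\in A$ and
$b_0\in B_{\le k}$. Then
\[
b\hbar^p=\hbar\cdot(\dt a)\hbar^p+b_0\hbar^p\quad\text{in }G^i,
\]
where $\dt a\in B$ and $\deg\dt a<\deg b$. By induction on the degree, the
finite-dimensional space $B_{\le k}\hbar^p$ generates $G^i$.

\end{document}
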